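\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{nosep}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\arabic{claim}}
\newenvironment{since}{\par\noindent$\because$\ }{\hfill$\lozenge$\par\medskip}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\bT}{\mathbb{T}}
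\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\rorth}{\mathbf{r}}
\newcommand{\Mod}{\operatorname{\mathbf{Mod}}}
\newcommand{\PMod}{\operatorname{\mathbf{PMod}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dr}{\operatorname{dr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eqv}{\mathrel{{\dashv}{\vdash}}}
\newcommand{\rep}[1]{\langle #1\rangle}
\newcommand{\syn}[1]{\mathsf{#1}}

\title{On the syntactic characterization of decomposition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The global decomposition number of a locally presentable category measures how many regular epimorphisms it takes to build a strong epimorphism.
Kawase and Nasu gave two syntactic upper bounds for it, and we turn both into characterizations.
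We extend their bound $n+2$ for non-descending generalized algebraic theories of dependency rank $n$ to theories with descending axioms and operations, and prove a converse: a locally presentable category obeys this bound if and only if it is reflective in the models of a non-descending theory of rank $n$, with a reflector preserving the images of its morphisms.
For partial Horn theories we give an exact formula, and show that the best gauge overestimates the number by at most one.
We also show that it is undecidable whether the bound $n+2$ is attained, and answer their question on minimum and canonical decompositions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A surjective homomorphism of groups or rings is recovered from its kernel in a single step.
For structures with partial operations this is no longer so.
Identifying two elements can make an operation applicable to new arguments, and the values so created may have to be identified in their turn.
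A familiar instance in $\Cat$ is the functor that sends the free arrow to the generator of $\bZ/2$:
\[
    \{0\to 1\}\longrightarrow \bN\longrightarrow \bZ/2 .
\]
Its kernel pair only sees that the two objects are merged.
The first quotient is therefore the monoid $\bN$, and a second quotient is needed.

The number of quotients needed to reach the image of a morphism $f$ is its \textit{decomposition number} $\delta(f)$.
The least ordinal strictly above all these numbers is the \textit{global decomposition number} $\delta(\cC)$ of the category.
For example, $\delta(\mathbf{Set})=2$ and $\delta(\Cat)=3$ \cite{BBP}.
The iteration goes back to Kelly \cite{Kelly}, and Gabriel and Ulmer \cite[6.6]{GU} proved that $\delta(f)\le\kappa$ in a locally $\kappa$-presentable category; see also \cite{MT,Borger}.

The closest earlier work is that of Kawase and Nasu \cite{KN}, who obtained two bounds from a presentation of $\cC$.
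If $\cC$ is presented by a partial Horn theory with a \textit{gauge} bounded by $\gamma$, which is a stratification of terms according to their domains of definition, then $\delta(\cC)\le\gamma+1$ \cite[Theorem~4.11]{KN}.
If $\cC$ is presented by a \textit{non-descending} generalized algebraic theory (GAT) of dependency rank $n$, then $\delta(\cC)\le n+2$ \cite[Theorem~5.62]{KN}.
Both are sufficient conditions.
In this paper, we weaken their hypotheses until they become necessary as well.

Let us first consider GATs.
Two steps suffice in $\Cat$ because composition tests objects for equality, while no operation tests morphisms.
We count such layers of tests by the \textit{weight} $\wt(\bT)\in\bN\cup\{\infty\}$ of an arbitrary GAT $\bT$, and prove in Theorem~\ref{thm:weight} that
\[
    \delta(\Mod\bT)\le\wt(\bT)+2 .
\]
The weight of a non-descending theory is at most its rank.
However, a theory of finite weight may have arbitrary axioms, descending operations, and sorts of unbounded rank.
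Our main theorem (Theorem~\ref{thm:main}) then supplies the converse:
\begin{quote}\itshape
A locally presentable category $\cC$ satisfies $\delta(\cC)\le n+2$ if and only if it is equivalent to a reflective subcategory of $\Mod\bT$, for a non-descending GAT $\bT$ of rank $n$, such that the reflector preserves the image factorizations of the morphisms of $\cC$.
\end{quote}
In this sense, dependency of sorts accounts for every finite decomposition number, even when $\cC$ is not finitary.
The passage to a subcategory cannot be avoided (Proposition~\ref{prop:torsion}).

For partial Horn theories, we assign a height to equations rather than to terms.
In every essentially algebraic presentation, we obtain the exact formula
\[
    \sup_f\delta(f)=\sup_{\sigma,\tau}\hgt(\sigma=\tau),
\]
and the same holds for generalized regular epimorphisms (Theorem~\ref{thm:exact}).
It implies the gauge theorem, and it lets us determine the strength of that theorem.
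Every locally presentable category has a presentation with a gauge giving either the true value $\delta(\cC)$ or its successor.
For every prescribed value $\delta(\cC)\ge 2$, there is a category for which no gauge on any presentation gives the true value (Theorem~\ref{thm:pairs}).

Both characterizations involve infinitely much data, and this is inherent in the problem.
For each $n\ge1$, the finite non-descending GATs of rank $n$ that do not attain the bound $n+2$ form a $\Pi^0_2$-complete set (Theorem~\ref{thm:complexity}).
Hence no criterion with finite, mechanically checkable certificates can be exact.

Some of our tools have well-known ancestors.
Stratifications of partial operations go back to Freyd \cite{Freyd}, and the encoding of equations by sorts with a reflexivity operation to Cartmell \cite{Cartmell}.
Our embedding is a layered version of the usual embedding of a locally presentable category into presheaves \cite{AR}.
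The related property of being a regular category was characterized syntactically, for finitary essentially algebraic theories, by Jacqmin \cite[Proposition~3.3]{Jacqmin}.

\medskip
\paragraph{\textbf{Organization of the paper}}
Section~\ref{sec:decnum} collects the general facts on decomposition numbers.
Section~\ref{sec:pht} treats partial Horn theories, and Section~\ref{sec:gat} treats GATs.
In Appendix~\ref{sec:mincan}, we show that the canonical decomposition need not be the shortest for a class of morphisms that are not epic, which answers the general question in \cite[Remark~2.36]{KN}.

\medskip
\paragraph{\textbf{Conventions and notations}}
Theories, index sets, generators, and ordinals are small, and $\kappa$ denotes an infinite regular cardinal.
Subcategories are full.
The image factorization of a morphism is its (strong epi, mono)-factorization.
For locally presentable categories we refer to \cite{AR}, and for the syntax of the two kinds of theories to \cite[Appendices~B and~C]{KN}.

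\section{The decomposition number}\label{sec:decnum}
\subsection{Composites of regular epimorphisms}
Let $\cC$ be a locally presentable category and $\Lambda$ a set of epimorphisms in it.
We write $\rorth(\Lambda)$ for the class of morphisms right orthogonal to $\Lambda$, and call a morphism \emph{$\Lambda$-strong} if it is left orthogonal to $\rorth(\Lambda)$.
The \emph{multiple pushout} of epimorphisms $e_i\colon P_i\to Q_i$ along morphisms $u_i\colon P_i\to A$ is the universal $q\colon A\to A'$ such that each $qu_i$ factors through $e_i$.
A \emph{$\Lambda$-regular epimorphism} is a multiple pushout of members of $\Lambda$.

\begin{definition}[Decomposition numbers \cite{KN}]
Let $\Reg^\alpha(\Lambda)$ be the class of morphisms isomorphic to the composite of a chain $(P_\beta)_{\beta\le\alpha}$ that is continuous at limit ordinals and whose steps $P_\beta\to P_{\beta+1}$ are $\Lambda$-regular epimorphisms.
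Then $\delta_\Lambda(f)$ is the least $\alpha$ such that $f=me$ with $e\in\Reg^\alpha(\Lambda)$ and $m\in\rorth(\Lambda)$.
The least ordinal strictly greater than all $\delta_\Lambda(f)$ is denoted by $\delta_\Lambda(\cC)$.
\end{definition}

The \emph{canonical decomposition} of $f\colon A\to B$ is the continuous chain $(A_\alpha)$ with cocone $f_\alpha\colon A_\alpha\to B$ defined as follows.
We put $f_0=f$, and let $A_\alpha\to A_{\alpha+1}$ be the multiple pushout of all $e\in\Lambda$ along all $u$ such that $f_\alpha u$ factors through $e$.
We write $A_{\alpha,\beta}$ for the transition morphisms.

If $\Lambda$ consists of the codiagonals of the objects of a generator, we recover the ordinary regular and strong epimorphisms, and we drop $\Lambda$ from the notation.
In that case $\rorth(\Lambda)$ is the class of monomorphisms, and $A_{\alpha,\alpha+1}$ is the coequalizer of the kernel pair of $f_\alpha$.

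\begin{fact}[{\cite[2.16, 2.24, 2.33, 2.34, 3.12, 3.16, 3.27]{KN}}]\label{fact:basic}
The ordinals $\delta_\Lambda(f)$ and $\delta_\Lambda(\cC)$ exist, and the following hold.
\begin{enumerate}
\item $\Lambda$-regular epimorphisms are stable under multiple pushout.
\item $\delta_\Lambda(f)\le\alpha$ if and only if $f_\alpha\in\rorth(\Lambda)$.
\item $f\in\Reg^\alpha(\Lambda)$ if and only if $f$ is $\Lambda$-strong with $\delta_\Lambda(f)\le\alpha$, if and only if $f_\alpha$ is invertible.
\item If $fu=ve$ with $e\in\Reg^\alpha(\Lambda)$, then $v$ factors through $f_\alpha$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:pushout}
The class $\Reg^\alpha(\Lambda)$ is stable under multiple pushout.
\end{lemma}
\begin{proof}
Let $e_i$ be the composite of $(P_{i,\beta})_{\beta\le\alpha}$, and let $u_i\colon P_{i,0}\to A$.
Let $A\to C_\beta$ be the multiple pushout of the morphisms $P_{i,0}\to P_{i,\beta}$ along the $u_i$.
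The chain $(C_\beta)$ starts at $A$, and is continuous because colimits commute with each other.
Each $C_\beta\to C_{\beta+1}$ is a multiple pushout of the morphisms $P_{i,\beta}\to P_{i,\beta+1}$, so Fact~\ref{fact:basic}(i) applies.
\end{proof}

\subsection{Image-reflective subcategories}
\begin{definition}
Let $\cC$ be a reflective subcategory of $\cD$ with reflector $L$, both categories being locally presentable.
We call $\cC$ \emph{image-reflective} if $Lm$ is monic whenever $f=me$ is the image factorization in $\cD$ of a morphism $f$ of $\cC$.
\end{definition}

Since left adjoints preserve strong epimorphisms, this says that $L$ sends the image factorization of $f$ in $\cD$ to the one in $\cC$.
It holds if $L$ preserves monomorphisms, and also if $\cC$ is closed under subobjects.

\begin{proposition}\label{prop:transfer}
If $\cC$ is image-reflective in $\cD$, then $\delta(\cC)\le\delta(\cD)$.
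\end{proposition}
\begin{proof}
Let $f$ be a morphism of $\cC$ whose decomposition number in $\cD$ is $\alpha$.
Its image factorization in $\cD$ is $f=me$ with $e\in\Reg^\alpha$.
The reflector preserves coequalizers and colimits of chains, so $Le\in\Reg^\alpha$ in $\cC$.
As $f\cong Lm\circ Le$ and $Lm$ is monic, $\delta(f)\le\alpha$ holds in $\cC$.
\end{proof}

\section{A characterization via partial Horn theories}\label{sec:pht}
\subsection{The height of a formula}
Let $\bT$ be a $\kappa$-ary partial Horn theory (PHT) \cite{PV}, with category of models $\PMod\bT$.
By a formula we mean a $\kappa$-ary Horn formula.
The symbol $\vdash$ denotes entailment in all models, in the context under discussion, and $\vec\tau\dn$ says that all the terms in $\vec\tau$ are defined.

We write $\rep{\vec x.\Phi}$ for the model presented by generators $\vec x$ and a set $\Phi$ of formulas.
Its elements are the values of the terms $\tau$ with $\Phi\vdash\tau\dn$, and every model has such a presentation if arbitrarily many generators are allowed.
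For a formula $\varphi$ in a context $\vec x$, we have an epimorphism
\[
    e_\varphi\colon\rep{\vec x.\top}\longrightarrow\rep{\vec x.\varphi}.
\]
A homomorphism is right orthogonal to $e_\varphi$ exactly when it reflects the truth of $\varphi$.
We will also use \emph{compactness}: if $\Phi\vdash\psi$, then $\Phi_0\vdash\psi$ for some $\Phi_0\subseteq\Phi$ of cardinality less than $\kappa$.
Indeed, $\rep{\vec x.\Phi}$ is the $\kappa$-filtered colimit of the models $\rep{\vec x.\Phi_0}$, and the interpretation of a formula preserves such colimits.

\begin{definition}[Scales and gauges {\cite[4.1, 4.8]{KN}}]
A \emph{scale} $\Lambda$ is a set of formulas $\zeta(\vec z)$ in finite non-empty contexts.\footnote{For an empty context, the inequality in the definition of a gauge would be vacuous.}
We identify it with the set of the epimorphisms $e_\zeta$.
A \emph{$\Lambda$-gauge} assigns an ordinal $\sharp\tau$ to every term $\tau$, in such a way that in the context of the variables of $\tau$ there is an equivalence
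\[
    \tau\dn\ \eqv\ \bigwedge_{i}\bigl(\vec\sigma_i\dn\wedge\zeta_i(\vec\sigma_i)\bigr)
\]
with $\zeta_i\in\Lambda$ and $\sharp\sigma<\sharp\tau$ for every entry $\sigma$ of every $\vec\sigma_i$.
It is \emph{bounded by $\gamma$} if $\sharp\tau<\gamma$ for all $\tau$.
\end{definition}

The \emph{equational scale} consists of the formulas $z_1=z_2$, one for each sort.
It gives the ordinary regular epimorphisms, and it is understood when $\Lambda$ is omitted.

\begin{definition}[Height]
Fix a context $\vec x$.
By recursion on $\alpha$, we say that a formula $\varphi$ has \emph{height at most $\alpha$} if there is an equivalence
\begin{equation}\label{eq:height}
    \varphi\ \eqv\ \bigwedge_{i\in I}\bigl(\psi_i\wedge\zeta_i(\vec\tau_i)\bigr),
\end{equation}
where $I$ is any set, $\zeta_i\in\Lambda$, each $\psi_i$ has height at most $\beta_i$ for some $\beta_i<\alpha$, and $\psi_i\vdash\vec\tau_i\dn$.
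The least such $\alpha$ is denoted by $\hgt(\varphi)$, and $\hgt(\varphi)=\infty$ if there is none.

A \emph{$\Lambda$-atom} is a formula $\vec\tau\dn\wedge\zeta(\vec\tau)$ with $\zeta\in\Lambda$, taken in the context of the variables of $\vec\tau$.
\end{definition}

Height $0$ means being equivalent to $\top$.
Enlarging the context does not increase the height, and formulas of height at most $\alpha$ are closed under conjunction.
For the equational scale, the atoms are just the equations $\sigma=\tau$.

\begin{lemma}\label{lem:height}
We have $\hgt(\varphi)\le\alpha$ if and only if $e_\varphi\in\Reg^\alpha(\Lambda)$.
\end{lemma}
\begin{proof}
Let $\Phi_\alpha$ be the set of formulas $\psi$ in the context of $\varphi$ such that $\varphi\vdash\psi$ and $\hgt(\psi)\le\alpha$.
We show by induction that the canonical decomposition of $e_\varphi$ is given by $A_\alpha=\rep{\vec x.\Phi_\alpha}$.
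This is clear for $\alpha=0$.
If $\alpha$ is a limit, then by \eqref{eq:height} every member of $\Phi_\alpha$ is equivalent to a conjunction of members of sets $\Phi_{\beta+1}$ with $\beta<\alpha$, which settles this case.

The model $A_{\alpha+1}$ arises from $\rep{\vec x.\Phi_\alpha}$ by imposing all $\zeta(\vec\tau)$ such that $\zeta\in\Lambda$, $\Phi_\alpha\vdash\vec\tau\dn$, and $\varphi\vdash\zeta(\vec\tau)$.
For each of them, compactness gives $\psi\in\Phi_\alpha$ with $\psi\vdash\vec\tau\dn$, and then $\psi\wedge\zeta(\vec\tau)\in\Phi_{\alpha+1}$.
Conversely, by \eqref{eq:height} every member of $\Phi_{\alpha+1}$ is equivalent to a conjunction of formulas of this kind.
As $\Phi_\alpha\subseteq\Phi_{\alpha+1}$, this completes the induction.

By Fact~\ref{fact:basic}(iii), $e_\varphi\in\Reg^\alpha(\Lambda)$ now means $\Phi_\alpha\vdash\varphi$, which is equivalent to $\hgt(\varphi)\le\alpha$.
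\end{proof}

\begin{definition}
The theory $\bT$ is \emph{$\Lambda$-definite} if every morphism in $\rorth(\Lambda)$ reflects the definedness of every function symbol.
\end{definition}

In a $\Lambda$-definite theory, the morphisms in $\rorth(\Lambda)$ reflect $\tau\dn$ for every term $\tau$, by induction on $\tau$.
Hence they reflect every $\Lambda$-atom $a$.
In other words, all $e_{\tau\dn}$ and all $e_a$ are $\Lambda$-strong.

\begin{example}\label{eg:definite}
Every locally $\kappa$-presentable category is equivalent to the category of models of a $\kappa$-ary essentially algebraic theory, that is, one in which the domain of each partial operation is given by equations between terms built from total operations \cite[3.36]{AR}, \cite{AHR}.
Injective homomorphisms reflect such equations, so these theories are definite.
\end{example}

\begin{theorem}[Exact formula]\label{thm:exact}
For every PHT $\bT$ and every scale $\Lambda$, we have
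\[
    \sup\{\delta_\Lambda(f)\mid f\text{ in }\PMod\bT\}\ \le\ \sup\{\hgt(a)\mid a\text{ is a $\Lambda$-atom}\},
\]
and equality holds if $\bT$ is $\Lambda$-definite.
In that case, $\delta_\Lambda(\PMod\bT)\le\gamma+1$ holds if and only if every $\Lambda$-atom has height at most $\gamma$.
\end{theorem}
\begin{proof}
Suppose that all atoms have height at most $\gamma$, and let $f\colon A\to B$ with $A=\rep{\vec x.\Phi}$.
Each step of the canonical decomposition imposes formulas from $\Lambda$ on values of terms in $\vec x$.
By induction, $A_\alpha=\rep{\vec x.\Phi\cup\Psi_\alpha}$ for a set $\Psi_\alpha$ of atoms in the generators.
Thus $A_{0,\alpha}$ is a multiple pushout of the morphisms $e_a$ for $a\in\Psi_\alpha$.
By Lemmas~\ref{lem:height} and~\ref{lem:pushout} it belongs to $\Reg^\gamma(\Lambda)$, whatever $\alpha$ is.
Choosing $\alpha$ with $f_\alpha\in\rorth(\Lambda)$, we obtain $\delta_\Lambda(f)\le\gamma$.

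If $\bT$ is $\Lambda$-definite, then $e_a$ is $\Lambda$-strong for each atom $a$.
Lemma~\ref{lem:height} and Fact~\ref{fact:basic}(iii) give $\hgt(a)=\delta_\Lambda(e_a)$, which proves the reverse inequality.
\end{proof}

\begin{remark}\label{rem:gauge}
Given a $\Lambda$-gauge, induction on $\sharp\tau$ shows $\hgt(\tau\dn)\le\sharp\tau$: take $\psi_i=\vec\sigma_i\dn$ in \eqref{eq:height}.
An atom $\vec\tau\dn\wedge\zeta(\vec\tau)$ then has height at most $(\max_k\sharp\tau_k)+1$.
Thus Theorem~\ref{thm:exact} contains \cite[Theorem~4.11]{KN}.
\end{remark}

\subsection{The completeness of gauges up to one}
\begin{theorem}[Existence of gauges]\label{thm:complete}
Let $\bT$ be a $\Lambda$-definite $\kappa$-ary PHT.
Then $\bT$ has a $\kappa$-ary extension by definable function symbols that admits a $\Lambda$-gauge bounded by $\delta_\Lambda(\PMod\bT)$.
\end{theorem}
\begin{proof}
For every context $\vec x$, formula $\psi$ with $\hgt(\psi)<\infty$, and term $\tau$ with $\psi\vdash\tau\dn$, we add a function symbol $\tau|_\psi$ with the axioms
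\[
    \tau|_\psi(\vec x)\dn\ \eqv\ \psi,\qquad\qquad \psi\ \vdash\ \tau|_\psi(\vec x)=\tau .
\]
This does not change the category of models.
The new theory is $\Lambda$-definite, since each such $e_\psi$ is $\Lambda$-strong by Lemma~\ref{lem:height}.

Let $\rho$ be a term of the new theory, in the context $\vec x$ of its variables.
Eliminating the new symbols recursively, we find a formula $\varphi_\rho$ of $\bT$ in the same context with $\rho\dn\eqv\varphi_\rho$.
Put $\sharp\rho=\hgt(\varphi_\rho)$, computed in $\bT$.
Since $e_{\varphi_\rho}$ is $\Lambda$-strong, we have $\sharp\rho=\delta_\Lambda(e_{\varphi_\rho})<\delta_\Lambda(\PMod\bT)$.

Write $\varphi_\rho$ in the form \eqref{eq:height} with $\hgt(\psi_i)<\sharp\rho$.
Let $\vec\sigma_i$ arise from $\vec\tau_i$ by replacing each entry $\tau$ with $\tau|_{\psi_i}(\vec x)$.
Every entry $\sigma$ of $\vec\sigma_i$ has exactly the variables $\vec x$, and $\sharp\sigma=\hgt(\psi_i)<\sharp\rho$.
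As $\vec\sigma_i$ is non-empty, $\psi_i\wedge\zeta_i(\vec\tau_i)$ is equivalent to $\vec\sigma_i\dn\wedge\zeta_i(\vec\sigma_i)$.
Hence $\sharp$ is a $\Lambda$-gauge.
\end{proof}

We now return to the equational scale.
For a locally presentable category $\cC$, let $g(\cC)$ be the least $\gamma$ such that some PHT presenting $\cC$, of any arity, has a gauge bounded by $\gamma$.
The best bound on $\delta(\cC)$ that the gauge theorem can give is $g(\cC)+1$.
The following lemma is our obstruction to the existence of gauges.

\begin{lemma}\label{lem:projective}
If $g(\cC)\le\gamma$, then $\cC$ has a generator whose objects $P$ have the following property: for every strong epimorphism $f\colon A\to B$, each morphism $P\to B$ factors through $f_\alpha$ for some $\alpha<\gamma$.
\end{lemma}
\begin{proof}
Choose a presentation with a gauge bounded by $\gamma$, and take the free models on one element.
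As in the proof of Theorem~\ref{thm:exact}, every element of $B$ has the form $\tau(f\vec a)$ for a term $\tau$ and a tuple $\vec a$ in $A$.
This gives a commutative square from $e_{\tau\dn}$ to $f$.
By Remark~\ref{rem:gauge} and Lemma~\ref{lem:height}, we have $e_{\tau\dn}\in\Reg^{\sharp\tau}$.
So the element lifts to $A_{\sharp\tau}$ by Fact~\ref{fact:basic}(iv).
\end{proof}

\begin{theorem}[Gauges vs decomposition numbers]\label{thm:pairs}
Every locally presentable category satisfies
\[
    g(\cC)\le\delta(\cC)\le g(\cC)+1 .
\]
The pairs $(g(\cC),\delta(\cC))$ that occur are exactly $(\gamma,\gamma+1)$ for all ordinals $\gamma$, and $(\gamma,\gamma)$ for all ordinals $\gamma\ge2$.
\end{theorem}
\begin{proof}
The first inequality follows from Example~\ref{eg:definite} and Theorem~\ref{thm:complete}, and the second is the gauge theorem.
We have $\delta(\cC)\neq0$ since $\cC$ is non-empty.
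If $\delta(\cC)=1$, then all codiagonals are monic, so $\cC$ is equivalent to a complete lattice.
A complete lattice has $\delta=1$, and it is presented by the propositional Horn theory of its principal ideals.
This theory has no terms, so $g=0$.
Thus $(0,1)$ occurs, while $(0,0)$ and $(1,1)$ do not.

We realize the other pairs by chains of partial constants, as in \cite[Examples~3.32 and~3.33]{KN}.
Fix $\gamma\ge1$.
All the theories below have a sort $K$ with a total constant $b$ and partial constants $c_\alpha$ for $\alpha<\gamma$.
For $\alpha\le\gamma$, let $d_\alpha$ be the formula $\bigwedge_{\xi<\alpha}c_\xi=b$.

\smallskip
\noindent\textbf{Case I: the pair $(\gamma,\gamma+1)$.}
Take the axioms $c_\alpha\dn\eqv d_\alpha$.
Giving $c_\alpha$ the value $\alpha$ and all other terms the value $0$, we obtain a gauge bounded by $\gamma$.
For $\alpha<\gamma$, the model $\rep{d_\alpha}$ with no generators has exactly two elements, $b$ and $c_\alpha$.
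Hence the canonical decomposition of $\rep{\top}\to1$ is $(\rep{d_\alpha})_{\alpha\le\gamma}$, of length $\gamma$.
So $g\le\gamma$ and $\delta\ge\gamma+1$, and both must be equalities.

\smallskip
\noindent\textbf{Case II: the pair $(\gamma+1,\gamma+1)$.}
To the theory of Case~I we add sorts $X_n$, total operations $i_n\colon X_n\to X_{n+1}$, and partial operations $r_n\colon X_{n+1}\to X_n$ for $n\in\bN$, with the axioms
\[
    i_n(x)=i_n(y)\vdash x=y,\qquad r_n(x)\dn\eqv d_\gamma,\qquad d_\gamma\vdash i_n(r_n(x))=x .
\]
Equations of sort $K$ have height at most $\gamma$, and so has $d_\gamma$.
An equation of sort $X_n$ without the symbols $r_m$ has height at most $1$.
Under $d_\gamma$ each $i_m$ is bijective with inverse $r_m$, so any other equation of sort $X_n$ is equivalent to the conjunction of $d_\gamma$ and an equation without these symbols.
Theorem~\ref{thm:exact} gives $\delta\le\gamma+1$.

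Suppose $g\le\gamma$, and take a generator as in Lemma~\ref{lem:projective}.
It separates the two evident morphisms $\rep{x{:}X_0.\top}\to\rep{x,y{:}X_0.\top}$, which agree on $K$.
So it contains a model $P$ in which some $X_n$ is non-empty.
The morphism $\rep{x{:}X_{n+1}.\top}\to1$ is a strong epimorphism with canonical decomposition $A_\alpha=\rep{x{:}X_{n+1}.d_\alpha}$ for $\alpha\le\gamma$.
For $\alpha<\gamma$ the sort $X_n$ is empty in $A_\alpha$, so there is no morphism $P\to A_\alpha$.
This is a contradiction, and hence $g=\delta=\gamma+1$.

\smallskip
\noindent\textbf{Case III: the pair $(\gamma,\gamma)$ for a limit $\gamma$.}
Take nullary relation symbols $P_\beta$ for $\beta<\gamma$, with the axioms
\[
    P_\beta\wedge d_\alpha\vdash c_\alpha\dn\quad(\alpha<\beta),\qquad\qquad P_\beta\wedge P_{\beta'}\vdash x=y\quad(\beta\ne\beta').
\]
As in Case~I, the morphism $\rep{P_\beta}\to\rep{P_\beta\wedge d_\beta}$ has decomposition number $\beta$.

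Conversely, let $f\colon A\to B$.
If two of the relations hold in $A$, then $A$ is a singleton and $f$ is monic.
Otherwise, let $P_\beta$ be the one that holds, with $\beta=0$ if none does.
Let $B'\subseteq B$ consist of $f(A)$ and the elements $c_\alpha$ such that $\alpha<\beta$ and $B\models d_\alpha$.
In $B'$ we define these constants and those defined in $A$, and we interpret the relations as in $A$.
This is a model and $B'\to B$ is monic, so we may assume $B=B'$.
By induction on $\alpha<\beta$, if $B\models d_\alpha$, then $A_\alpha\models d_\alpha$, so that $c_\alpha$ is defined in $A_\alpha$.
Hence $f_\beta$ is surjective and reflects the relations and the definedness of the constants.
It is therefore a regular epimorphism, and $\delta(f)\le\beta+1<\gamma$.
Thus $\delta=\gamma$, and the inequalities force $g=\gamma$.
\end{proof}

\section{A characterization via generalized algebraic theories}\label{sec:gat}
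\subsection{The weight of a theory}
As in \cite{KN}, a GAT has no equations between types among its axioms.
Each sort symbol $A$ and operation symbol $\syn f$ is declared in a context, denoted by $\Gamma_A$ and $\Gamma_{\syn f}$.
The \emph{sort} of a variable or term is the head symbol of its type.

The \emph{dependency rank} $\dr(A)$ is $0$ if $\Gamma_A$ is empty, and otherwise is one more than the largest rank of a sort in $\Gamma_A$.
The \emph{rank} of a theory is the supremum of the ranks of its sorts.
Thus the theory of strict $n$-categories has rank $n$, as in \cite[Example~5.63]{KN}.
An operation or axiom is \emph{non-descending} if the sorts in its context have rank at most that of the sort of its value, or of its two sides.
A GAT is non-descending if all its operations and axioms are.

For a model $M$, let $M(\Gamma)$ be the set of tuples interpreting a context $\Gamma$, and put $M(A)=M(\Gamma_A,\,y:A(\vec x))$.
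A tuple in $M(\Gamma)$ has a \emph{component} in $M(B)$ for each variable of sort $B$, and is determined by its components.
The \emph{faces} of an element of $M(A)$ are its components at the variables of $\Gamma_A$.
The category $\Mod\bT$ is locally finitely presentable, and each functor $M\mapsto M(A)$ is represented by a finitely presentable object.
Limits, filtered colimits, and monomorphisms are determined sortwise.

A family of subsets $S(A)\subseteq M(A)$ is \emph{closed} if it contains $\syn f(\vec a)$ whenever it contains all components of $\vec a\in M(\Gamma_{\syn f})$.
The submodels are the closed families that contain the faces of their elements.

\begin{lemma}\label{lem:image}
If $e\colon M\to M'$ is a strong epimorphism, then every closed family containing $e(M)$ is the whole of $M'$.
\end{lemma}
\begin{proof}
Let $S$ be the smallest such family.
By induction on terms, $S$ contains the value of every term at every tuple with components in $S$.
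The faces of $\syn f(\vec a)$ are values of terms at $\vec a$, and the faces of an element of $e(M)$ lie in $e(M)$.
So $S$ is a submodel through which $e$ factors, and $S=M'$.
\end{proof}

\begin{definition}[Gluings]
A \emph{gluing} of a context $\Gamma$ is a sequence of contexts $()=\Gamma_0,\dots,\Gamma_r$ with the following two properties.
First, $\Gamma_r$ is $\Gamma$ up to renaming and reordering of variables.
Second, for each $i\ge1$ there are a sort $B_i$, a splitting $(\Gamma_{B_i},\,y:B_i(\vec x))=(\Delta_i,\Theta_i)$ with $\Theta_i$ non-empty, and a substitution $t_i\colon\Gamma_{i-1}\to\Delta_i$ such that $\Gamma_i=(\Gamma_{i-1},\Theta_i[t_i])$.

The sorts $B_i$ are the \emph{cells} of the gluing, and the sorts of the variables in the $\Delta_i$ are its \emph{seams}.
\end{definition}

Every context has the \emph{trivial gluing}, which adds one variable at a time, with $\Delta_i=\Gamma_{B_i}$.
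For any gluing we have, naturally in $M$,
\begin{equation}\label{eq:gluing}
    M(\Gamma_i)\cong M(\Gamma_{i-1})\times_{M(\Delta_i)}M(B_i).
\end{equation}
The second projection is the component at the last variable of $\Gamma_i$, which we call a \emph{cell component}.

\begin{lemma}\label{lem:lift}
Fix a gluing of $\Gamma$, and let $h\colon M\to M'$ be injective on its seams.
Then every tuple in $M'(\Gamma)$ whose cell components lie in $h(M)$ lifts to $M(\Gamma)$.
\end{lemma}
\begin{proof}
Suppose that the restriction of the tuple to $\Gamma_{i-1}$ has been lifted, and choose any lift of its $i$-th cell component.
The two lifts give elements of $M(\Delta_i)$ with the same image under $h$.
Since $h$ is injective on $M(\Delta_i)$, they agree, and \eqref{eq:gluing} gives a lift on $\Gamma_i$.
\end{proof}

\begin{definition}[Weight]
A \emph{weighting} of a GAT $\bT$ is a function $w$ from its sorts to $\bN\cup\{\infty\}$ with the following property.
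For every operation $\syn f$ whose value has a sort $C$ with $w(C)<\infty$, the context $\Gamma_{\syn f}$ has a gluing such that
\[
    w(B)\le w(C)\ \text{ for every cell }B,\qquad w(A)<w(C)\ \text{ for every seam }A .
\]
A sort $A$ is \emph{propositional} if $\Gamma_A,\,y:A(\vec x),\,y':A(\vec x)\vdash y=y'$ is derivable.
The \emph{weight} $\wt(\bT)$ is the least $n\in\bN$ such that some weighting is at most $n$ on all non-propositional sorts, and is $\infty$ if there is no such $n$.
\end{definition}

\begin{remark}\label{rem:rank}
If all operations of $\bT$ are non-descending, then the trivial gluings show that $\dr$ is a weighting.
Hence $\wt(\bT)$ is at most the rank of $\bT$, whatever its axioms are.
\end{remark}

\begin{lemma}\label{lem:step}
Let $w$ be a weighting of $\bT$, and let $k\in\bN$.
\begin{enumerate}
\item A strong epimorphism that is injective on all sorts with $w<k$ is surjective on all sorts with $w\le k$.
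\item For every morphism $f$, the morphism $f_k$ in its canonical decomposition is injective on all sorts with $w<k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $e\colon M\to M'$ be such an epimorphism.
Put $S(A)=e(M(A))$ if $w(A)\le k$, and $S(A)=M'(A)$ otherwise.
Let $\syn f$ be an operation with value of sort $C$, and let $\vec a\in M'(\Gamma_{\syn f})$ have its components in $S$.
If $w(C)>k$, then $\syn f(\vec a)\in S(C)$ trivially.
If $w(C)\le k$, then $\vec a$ lifts to $M$ by Lemma~\ref{lem:lift}, and again $\syn f(\vec a)\in S(C)$.
So $S$ is closed, and $S=M'$ by Lemma~\ref{lem:image}.

(ii) We use induction on $k$, the case $k=0$ being vacuous.
Write $f_k=f_{k+1}q$, where $q$ is the coequalizer of the kernel pair of $f_k$.
By the induction hypothesis, $q$ is injective on the sorts with $w<k$.
By (i), it is surjective on every sort $A$ with $w(A)\le k$.
Two elements of such a sort that are identified by $f_{k+1}$ therefore lift to a pair identified by $f_k$, and hence they are equal.
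\end{proof}

\begin{theorem}[Upper bound by weight]\label{thm:weight}
Every GAT of finite weight satisfies $\delta(\Mod\bT)\le\wt(\bT)+2$.
\end{theorem}
\begin{proof}
Let $n=\wt(\bT)$, and let $f$ be a morphism.
By Lemma~\ref{lem:step}(ii), $f_{n+1}$ is injective on all non-propositional sorts.
An element of a propositional sort is determined by its faces, so induction on the dependency rank shows that $f_{n+1}$ is injective on all sorts.
Thus $\delta(f)\le n+1$.
\end{proof}

By Remark~\ref{rem:rank}, this contains \cite[Theorem~5.62]{KN} and removes its hypothesis on the axioms.
The bound is attained for every $n$, by the theory of sets for $n=0$ and by that of strict $n$-categories for $n\ge1$ \cite[Theorem~4.26]{KN}.

\begin{example}
None of the following theories satisfies the hypotheses of \cite[Theorem~5.62]{KN}.
Each has weight at most $1$, and hence $\delta\le3$.
\begin{enumerate}
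\item Categories enriched in posets.
The theory has rank $2$, and antisymmetry is a descending axiom.
We give weight $0$ to objects, $1$ to morphisms, and $\infty$ to the propositional sort of inequalities.
\item Categories with a set $Z$ and a $Z$-valued function $\syn{tr}$ on endomorphisms such that $\syn{tr}(fg)=\syn{tr}(gf)$.
The operation $\syn{tr}$ is descending.
We give weight $0$ to objects, and $1$ to morphisms and to $Z$.
\item Categories enriched in reflexive globular sets, with a sort of $k$-cells of rank $k$ for every $k$.
The context of a composition is glued from two cells along an object, and that of an identity is a single cell without seams.
We give weight $0$ to objects and $1$ to all other sorts.
\end{enumerate}
\end{example}

\subsection{The embedding theorem}
Let $\cC$ be locally $\kappa$-presentable, and let $\cG$ be a skeleton of its $\kappa$-presentable objects.
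For each pair $u,v\colon H\rightrightarrows G$ in $\cG$, choose a coequalizer $q_{u,v}\colon G\to Q(u,v)$ in $\cG$, with $q_{\id,\id}=\id$.
We stack $n+1$ copies of the signature of presheaves on $\cG$, in such a way that factoring through a coequalizer moves an element up by one level.

\begin{construction}[The theory $\bT_n(\cC)$]
The theory has no axioms, and its sorts are as follows.
\begin{itemize}
\item Auxiliary sorts $U_k$ for $0\le k<n$, each with a constant $*_k$.
The sort $U_0$ is declared in the empty context, and $U_k$ for $k>0$ in the context of one variable of the type of $*_{k-1}$.
We set $*_0:U_0$ and $*_k:U_k(*_{k-1})$.
\item A sort $G_k$ for each $G\in\cG$ and $0\le k\le n$.
It is declared in the empty context if $k=0$, and otherwise in the context of one variable of the type of $*_{k-1}$.
We also write $G_k$ for the closed type $G_k(*_{k-1})$.
\item A sort $\syn{Eq}_{G,k}(x,y)$ in the context $(x,y:G_k)$, for each $G\in\cG$ and $k<n$.
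\end{itemize}
The only purpose of the $U_k$ is to make $\dr(G_k)=k$.
For $t,u,v\colon H\to G$ in $\cG$, the remaining operations are
\begin{align*}
    x:G_k&\ \vdash\ t^*(x):H_k &&(k\le n),\\
    x:G_k&\ \vdash\ \syn{refl}(x):\syn{Eq}_{G,k}(x,x)&&(k<n),\\
    x:G_k,\ p:\syn{Eq}_{H,k}(u^*x,v^*x)&\ \vdash\ \syn{fac}_{u,v}(x,p):Q(u,v)_{k+1}&&(k<n).
\end{align*}
Since $\dr(\syn{Eq}_{G,k})=k+1$, this is a non-descending GAT of rank $n$.

Each $Y\in\cC$ gives a model $NY$.
The sorts $U_k$ are singletons and $NY(G_k)=\cC(G,Y)$.
The type $\syn{Eq}_{G,k}(x,y)$ is a singleton if $x=y$, and is empty otherwise.
We put $t^*x=xt$, and let $\syn{fac}_{u,v}(x,p)$ be the factorization of $x$ through $q_{u,v}$.
The functor $N\colon\cC\to\Mod\bT_n(\cC)$ preserves limits and $\kappa$-filtered colimits, as it does so on each sort.
Hence it has a left adjoint $L$ \cite[1.66]{AR}.
\end{construction}

\begin{proposition}\label{prop:nerve}
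The functor $N$ is fully faithful.
For a morphism $f\colon A\to B$ in $\cC$, the reflector $L$ sends the image $S\rightarrowtail NB$ of $Nf$ to the morphism $f_{n+1}\colon A_{n+1}\to B$ in the canonical decomposition of $f$.
\end{proposition}
\begin{proof}
Define $S\subseteq NB$ to be everything on the sorts $U_k$, put
\[
    S(G_k)=\{f_ka\mid a\colon G\to A_k\}\subseteq\cC(G,B),
\]
and let $S(\syn{Eq}_{G,k})$ be the diagonal of $S(G_k)$.

\begin{claim}
$S$ is the image of $Nf$.
\end{claim}
\begin{since}
The family $S$ contains $Nf(NA)$ and the faces of its elements, and it is closed under $t^*$ and $\syn{refl}$.
Suppose that $x=f_ka$ satisfies $xu=xv$.
Then $(au,av)$ factors through the kernel pair of $f_k$, so $A_{k,k+1}a=\bar a\,q_{u,v}$ for some $\bar a$.
Thus $\syn{fac}_{u,v}(x,p)=f_{k+1}\bar a$ lies in $S$, and $S$ is a submodel.

Let $S'$ be any submodel containing $Nf(NA)$.
Because of the operations $\syn{refl}$, it suffices to prove $S(G_k)\subseteq S'(G_k)$ for all $G$ and $k$.
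This is clear for $k=0$, so assume it for some $k<n$.
Write the kernel pair of $f_k$ as a $\kappa$-filtered colimit of parallel pairs $u_j,v_j\colon H^j\rightrightarrows G^j$ in $\cG$, with coprojections $a_j\colon G^j\to A_k$.
Then $A_{k+1}$ is the $\kappa$-filtered colimit of the objects $Q(u_j,v_j)$.
So any $a\colon G\to A_{k+1}$ factors through some $t\colon G\to Q(u_j,v_j)$.
The element $x=f_ka_j$ lies in $S'$ and satisfies $xu_j=xv_j$.
Therefore
\[
    f_{k+1}a=t^*\bigl(\syn{fac}_{u_j,v_j}(x,\syn{refl}(u_j^*x))\bigr)
\]
lies in $S'(G_{k+1})$.
\end{since}

\begin{claim}
Morphisms $g\colon A_{n+1}\to Y$ correspond bijectively to morphisms $h\colon S\to NY$, where $h$ sends $f_ka\in S(G_k)$ to $gA_{k,n+1}a$.
\end{claim}
\begin{since}
A morphism $h$ amounts to maps $h_k\colon S(G_k)\to\cC(G,Y)$ commuting with the operations $t^*$ and $\syn{fac}$, because its other components are forced.
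Commuting with $\syn{fac}_{\id,\id}$ means that each $h_k$ is the restriction of $h_{k+1}$.
Conversely, let $h_n$ be natural in $G$, and define the $h_k$ by restriction.
If $\bar x=\syn{fac}_{u,v}(x,p)$, then $h_n(\bar x)q_{u,v}=h_n(\bar xq_{u,v})=h_n(x)$, so these maps commute with every $\syn{fac}_{u,v}$.
Thus $h$ is the same as a family $h_n$ natural in $G$.

As $\cG$ is dense in $\cC$, such a family is the same as a morphism $g'\colon A_n\to Y$ such that $f_na=f_na'$ implies $g'a=g'a'$ for all $a,a'\colon G\to A_n$.
This says that $g'$ coequalizes the kernel pair of $f_n$, that is, it factors uniquely through $A_{n+1}$.
\end{since}

For $f=\id_B$, Claim~2 says that $N$ is fully faithful.
In general it gives $LS\cong A_{n+1}$, and the inclusion $S\to NB$ corresponds to $f_{n+1}$.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
For a locally presentable category $\cC$ and $n\in\bN$, the following are equivalent.
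\begin{enumerate}
\item $\delta(\cC)\le n+2$.
\item $\cC$ is equivalent to an image-reflective subcategory of $\Mod\bT$ for some non-descending GAT $\bT$ of rank $n$.
\item $\cC$ is equivalent to an image-reflective subcategory of $\Mod\bT$ for some GAT $\bT$ with $\wt(\bT)\le n$.
\item In some, or equivalently every, definite PHT presenting $\cC$, all equations have height at most $n+1$.
\end{enumerate}
The theory in (ii) can be chosen without axioms.
If $\cC$ is locally $\kappa$-presentable, the subcategory can also be chosen closed under $\kappa$-filtered colimits.
\end{theorem}
\begin{proof}
Under (i), $f_{n+1}$ is monic for every $f$.
By Proposition~\ref{prop:nerve}, $N$ then identifies $\cC$ with an image-reflective subcategory of $\Mod\bT_n(\cC)$.
This proves (ii) together with the last two assertions.
Remark~\ref{rem:rank} shows that (ii) implies (iii).
Theorem~\ref{thm:weight} and Proposition~\ref{prop:transfer} show that (iii) implies (i).
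Finally, (i) and (iv) are equivalent by Theorem~\ref{thm:exact} and Example~\ref{eg:definite}.
\end{proof}

\begin{example}[Models in a topos]
Let $\wt(\bT)\le n$, and consider the models of $\bT$ in the topos of sheaves on a small site $\mathscr S$.
They form a reflective subcategory of $(\Mod\bT)^{\mathscr S^{\mathrm{op}}}$, whose reflector is sheafification and so preserves monomorphisms.
Canonical decompositions in the functor category are computed pointwise.
Thus the bound $n+2$ holds for the models of $\bT$ in every Grothendieck topos.
\end{example}

One might hope to have $\cC\simeq\Mod\bT$ in Theorem~\ref{thm:main}, perhaps at the price of a larger rank.
This is impossible.

\begin{proposition}\label{prop:torsion}
The category of abelian $p$-groups is locally finitely presentable and has $\delta=2$, but it is not equivalent to $\Mod\bT$ for any GAT $\bT$ of finite weight.
\end{proposition}
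\begin{proof}
The category is abelian and non-trivial, so $\delta=2$.
It is locally finitely presentable, and its finitely presentable objects are the finite groups.
None of these is projective except $0$, because a surjection from a finite group onto $\bZ/p$ does not lift to $\bZ/p^m$ for large $m$.

Suppose that the category is equivalent to $\Mod\bT$, and let $w$ be a weighting that is finite on the non-propositional sorts.
We show by induction on $k$ that every sort with $w=k$ is represented by $0$.
By the induction hypothesis, all morphisms are injective on the sorts with $w<k$.
By Lemma~\ref{lem:step}(i), a sort with $w=k$ is then represented by a finite projective group, which is $0$.
Consequently every morphism is injective on the non-propositional sorts, and hence monic.
This is absurd.
\end{proof}

\subsection{The complexity of the decomposition number}
The rank of a finite theory can be read off at once, and so can the least weighting for the trivial gluings.
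We now show that no effective refinement of these invariants can be exact.

\begin{theorem}\label{thm:complexity}
For every $n\ge1$, the set of finite non-descending GATs $\bT$ of rank $n$ with $\delta(\Mod\bT)\le n+1$ is $\Pi^0_2$-complete.
\end{theorem}
\begin{proof}
Being a finite non-descending GAT of rank $n$ is a recursively enumerable property.
A finite GAT translates effectively into a finite finitary PHT with an equivalent category of models (cf.\ \cite{Cartmell}).
Its sorts are the sets $M(A)$, the faces become total operations, and each $\syn f$ becomes a partial operation with domain $M(\Gamma_{\syn f})$.
This PHT is definite by Lemma~\ref{lem:lift}.
By compactness, the conjunctions in \eqref{eq:height} may be taken finite, and entailment is recursively enumerable by the completeness theorem of \cite{PV}.
So ``$\hgt(\sigma=\tau)\le n$'' is recursively enumerable, and our set is $\Pi^0_2$ by Theorem~\ref{thm:exact}.

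For hardness, we reduce the $\Pi^0_2$-complete problem of whether a Turing machine halts on every input \cite{Soare}.
Let $t(m,k)$ be $0$ if the machine halts on $m$ within $k$ steps, and $1$ otherwise.
Let $E$ be the finite equational theory with $0$, a successor $s$, primitive recursive definitions of $t$ and of multiplication (including $0\cdot x=0$), and the equations
\[
    g(x,y)=t(x,y)\cdot g(x,sy),\qquad h(x)=g(x,0).
\]
Write $\bar m=s^m0$.
If the machine halts on $m$ within $k$ steps, then $E$ proves $g(\bar m,\bar k)=0$, and hence $h(\bar m)=0$.
If it does not halt on $m$, then $E$ does not prove $h(\bar m)=0$.
Indeed, $\bN$ is a model of $E$ when $g(m,k)$ is interpreted as $0$ for halting inputs $m$ and as $1$ for the others.

We define a GAT $\bT$.
It has a sort $X$ in the empty context carrying the theory $E$.
It has a sort $K_0$ in the empty context with a constant $b_0$.
For $k<n$, it has a sort $K_{k+1}(u)$, where $u$ has the type of $b_k$, with a constant $b_{k+1}:K_{k+1}(b_k)$.
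We define contexts $D_0,\dots,D_n$, together with operations $c_k$ for $k<n$ that have context $D_k$ and values in the type of $b_k$, by
\[
    D_0=(),\qquad D_{k+1}=\bigl(D_k,\ y_{k+1}:K_{k+1}(c_k(y_1,\dots,y_k))\bigr).
\]
Put $b=b_{n-1}$, and let $u$ have the type of $b$ and $x:X$.
There are three more sorts $R(u,x)$, $R'(u,x)$, and $Y(u)$, with a constant $o:Y(b)$ and operations
\begin{align*}
    D_n&\vdash\syn{start}:R(b,0),& u,x,\,r:R(u,x)&\vdash\syn{next}:R(u,sx),\\
    u,x,\,r:R(u,x)&\vdash\syn{test}:R'(u,hx),& u,x,\,r:R'(u,x)&\vdash\syn{out}:Y(u).
\end{align*}
The remaining axioms say that $K_n$, $R$, and $R'$ are propositional, and that $\syn{out}(b,0,r)=o$ for $r:R'(b,0)$.
We have $\dr(K_k)=k$, and $R,R',Y$ have rank $n$.
So $\bT$ is non-descending of rank $n$.

\begin{claim}
If the machine halts on every input, then $\delta(f)\le n$ for all $f$.
\end{claim}
\begin{since}
Let $e\colon M\to M'$ be a strong epimorphism.
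Enlarge the family $e(M)$ by all elements of the sorts $X$ and $K_k$, and all elements of the types $R(b,\bar m)$ and $R'(b,0)$.
The result is closed.
Indeed, $\syn{next}$, $\syn{test}$, and $\syn{out}$ are functions of a single element of $M'(R)$ or $M'(R')$, so they preserve $e(M)$.
On the added elements we use $h(\bar m)=0$ and $\syn{out}(b,0,r)=o$.
By Lemma~\ref{lem:image}, $e$ is surjective on $Y$.

Applying this to the $n$-th step of the canonical decomposition of $f$, we see that $f_n$ is injective on $Y$.
It is injective on the sorts of rank less than $n$ by Lemma~\ref{lem:step}(ii), and the other sorts are propositional.
So $f_n$ is monic.
\end{since}

\begin{claim}
If the machine fails to halt on some input, then $\delta(f)>n$ for some $f$.
\end{claim}
\begin{since}
Let $F$ be the initial $E$-algebra, and let $B$ be the model with $X=F$ in which all other types are singletons.
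For $k\le n$, let $M_k$ be the model presented by no generators and the equations $c_j(b_1,\dots,b_j)=b_j$ for $j<k$.
Each of these equations is well typed in the presence of the earlier ones.
In $M_k$ we have $X=F$ and $K_j=\{b_j\}$ for $j\ne k$, and the rest is as follows.
\begin{itemize}
\item Let $k<n$.
Then $K_k$ is $\{b_0,c_0\}$ if $k=0$, and otherwise is freely generated from $b_k$ by the unary operation $c_k(b_1,\dots,b_{k-1},-)$.
Since $c_k$ never takes the value $b_k$, the contexts $D_{k+1},\dots,D_n$ have no tuples.
The sorts $R$ and $R'$ are empty, and $Y=\{o\}$.
\item Let $k=n$.
Then $K_n=\{b_n\}$.
The type $R(b,x)$ is inhabited exactly for $x=\bar m$, and $R'(b,x)$ exactly for $x=h(\bar m)$, with $m\in\bN$.
The sort $Y$ consists of $o$ and one further element for each non-zero element of $F$ of the form $h(\bar m)$.
\end{itemize}
Indeed, these structures are models of the stated equations, they are generated by the constants, and the forced map from them to any model of those equations is a homomorphism.

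For $k<n$, the morphism $M_k\to B$ identifies only the elements of $K_k$.
Coequalizing its kernel pair amounts to imposing $c_k(b_1,\dots,b_k)=b_k$.
Hence $M_0\to\dots\to M_n$ is the beginning of the canonical decomposition of $M_0\to B$.
By assumption $M_n(Y)$ has at least two elements, so $M_n\to B$ is not monic.
\end{since}

The two claims complete the reduction.
\end{proof}

\appendix
\section{Minimum and canonical decompositions}\label{sec:mincan}
The number $\delta_{\mathbf E}(f)$ makes sense for any class $\mathbf E$ of morphisms in place of the $\Lambda$-regular epimorphisms.
In this generality, the canonical decomposition is built from \emph{locally orthogonal} factorizations \cite{MT}.
These are the factorizations $f=mq$ with $q\in\mathbf E$ such that, whenever $fu=vp$ with $p\in\mathbf E$, there is a unique $h$ with $hp=qu$ and $mh=v$.
The length $\sigma_{\mathbf E}(f)$ of the canonical decomposition is the least $\alpha$ for which $A_{\alpha,\alpha+1}$ is invertible \cite[Corollary~2.33]{KN}.

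Kawase and Nasu proved that $\delta_{\mathbf E}(f)\le\sigma_{\mathbf E}(f)\le\delta_{\mathbf E}(f)+1$, and that the two numbers agree if $\delta_{\mathbf E}(f)$ is a successor or $\mathbf E$ consists of epimorphisms \cite[Theorems~2.34 and~2.39]{KN}.
They asked whether they always agree \cite[Remark~2.36]{KN}.
The answer is negative at every limit ordinal.

\begin{theorem}
For every non-zero limit ordinal $\mu$, there are a locally presentable category, a class $\mathbf E$ for which all morphisms have locally orthogonal factorizations, and a morphism $f$ with $\delta_{\mathbf E}(f)=\mu$ and $\sigma_{\mathbf E}(f)=\mu+1$.
\end{theorem}
\begin{proof}
Consider the one-sorted PHT with nullary relations $P_\beta$ for $\beta<\mu$, a partial constant $c$, and the axioms $P_\beta\vdash P_{\beta'}$ for $\beta'<\beta$ and $c\dn\eqv\bigwedge_{\beta<\mu}P_\beta$.
A model is a pair $(\alpha,S)$ of an ordinal $\alpha\le\mu$ and a set $S$, which is pointed if $\alpha=\mu$.
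A morphism $(\alpha,S)\to(\alpha',S')$ requires $\alpha\le\alpha'$, and is a map $S\to S'$ preserving the point if $\alpha=\mu$.
Let $\mathbf E$ consist of the morphisms with $\alpha'\le\alpha+1$.

Any morphism $(\alpha,S)\to(\alpha',S')$ factors through $(\min\{\alpha+1,\alpha'\},S')$, the second factor being the identity of $S'$.
This factorization is locally orthogonal.
Indeed, given a square from $p\colon(\beta,T)\to(\beta',T')$ in $\mathbf E$, we have $\beta'\le\beta+1\le\alpha+1$ and $\beta'\le\alpha'$, so the given map $T'\to S'$ is the unique filler.

Let $f$ be the morphism from $(0,\varnothing)$ to the terminal object $(\mu,\{*\})$.
Its canonical decomposition has $A_\beta=(\beta,\{*\})$ for $0<\beta<\mu$.
The colimit freely adds the constant, so $A_\mu=(\mu,\{*,c\})$, and $A_{\mu+1}$ is terminal.
Thus $\sigma_{\mathbf E}(f)=\mu+1$, and so $\delta_{\mathbf E}(f)\ge\mu$.
On the other hand, the continuous chain $(\beta,\varnothing)_{\beta<\mu}$ has its steps in $\mathbf E$, and its colimit $(\mu,\{c\})$ is already terminal.
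Hence $\delta_{\mathbf E}(f)=\mu$.
\end{proof}

This example does not address the particular case of monadic functors, which is also raised in \cite[Remark~2.36]{KN}.

\end{document}
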